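\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Steiner trees for random subsets of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we study the length of the shortest tree which connects $k$ vertices of the $n$-dimensional hypercube. For a uniformly random set of vertices we determine this length up to a factor $1+o(1)$, for every sequence $k=k(n)\to\infty$. Such asymptotics were previously available for $k=2^{o(n)}$ and for $k\gg 2^n/n$. We also consider the largest possible length, known as the Steiner $k$-diameter. Its asymptotics are found for $k=2^{n-o(n)}$, apart from the transition windows $k=\Theta(2^n/n^j)$, and it turns out that random sets are not always extremal. Finally, the same method shows that the limiting constant for the rectilinear Steiner tree of random points in $[0,1]^d$ is asymptotic to $(\sqrt3-1)d/(2e)$ as $d\to\infty$.
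\end{abstract}

\section{Introduction}
Shortest networks in the $\ell_1$ metric appear in several applied fields. In circuit design, terminals are joined by horizontal and vertical wires, which leads to the rectilinear Steiner problem \cite{Hanan}. In evolutionary biology, each of $k$ species may be described by $n$ binary characters, and the method of maximum parsimony selects a tree which explains the data with the fewest changes \cite{Fitch}, \cite{SempleSteel}. Such a tree is a shortest network through $k$ vertices of the hypercube $Q_n=\{0,1\}^n$, and finding it is NP-hard \cite{FouldsGraham}. To judge whether an observed tree is short, one needs to know how long the best tree is for data which carry no signal \cite{Archie}.

For $W\subset Q_n$, let $L(W)$ be the least number of edges of a connected subgraph of $Q_n$ which contains $W$. We are interested in $L(W)$ for a random set of $k$ vertices, and in the maximum $f(n,k)$ of $L(W)$ over all sets of $k$ vertices. Both quantities are understood at the two ends of the range of $k$. Jiang, Miller and Pritikin \cite{JMP} proved that $f(n,k)\le(1/3+o(1))nk$ as $k\to\infty$, and that almost all sets attain this bound asymptotically if $k=2^{o(n)}$. Czabarka, Reiswig and Sz\'ekely \cite{CRS} studied very large sets, for which $f(n,k)\sim k$ as soon as $kn/2^n\to\infty$. Between these two regimes the length per terminal has to drop from $n/3$ to $1$. To our knowledge it has remained open how it does so, even for random sets.

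We solve the problem for random sets. Let $H$ be the binary entropy function and let $\psi(\delta)=\delta+(1-\delta)H(\delta/(1-\delta))$ for $0\le\delta\le1/3$. We prove that for every sequence $k\to\infty$ a random set $W$ of $k$ vertices satisfies, in probability,
\[L(W)\sim k\cdot\max\left\{1,\;n\,\psi^{-1}\!\left(1-\frac{\log_2k}{n}\right)\right\}.\]
The same expression describes $f(n,k)$ when $k=2^{n-o(n)}$ and $2^n/k$ grows faster than every power of $n$. For $k=2^n/n^a$ with $a>1$ not an integer, the two problems have different answers: a random set needs $a$ edges per terminal, and the worst set needs $\lceil a\rceil$. For $k=2^{Rn}$ with $0<R<1$ we obtain upper and lower bounds for $f(n,k)$, but these do not match.

There is also a continuous version of the problem. By \cite{Steele}, the rectilinear Steiner tree of $k$ uniform points in $[0,1]^d$ has length asymptotic to $\beta_dk^{1-1/d}$, for an unknown constant $\beta_d$. The growth in $d$ of the analogous Euclidean constants was found in \cite{BvR} for spanning trees and matchings, and in \cite{Rhee} for tours. We show that $\beta_d\sim(\sqrt3-1)d/(2e)$.

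Our lower bounds are first moment bounds. They rest on the interval recursion of \cite{Farris}, \cite{Fitch} and \cite{Hartigan}, and on Steel's observation \cite{Steel} that the distribution of the parsimony score of a random binary character does not depend on the tree. The main work is to show that these bounds are attained. It does not suffice that short subtrees exist, since almost all terminals have to lie in disjoint copies of them. We generate the subtrees one leaf at a time by a stationary Markov chain. In this way every subset of the leaves inherits enough entropy, and the Mecke equation and a theorem of Kahn \cite{Kahn} then give an almost perfect packing.

The remaining sections are arranged as follows. Notation is fixed in section \ref{sec_prelim}, and section \ref{sec_trees} describes Steiner trees in the $\ell_1$ metric. Random subsets of the hypercube are treated in section \ref{sec_random}, and the Steiner diameter in section \ref{sec_diameter}. Section \ref{sec_rect} deals with rectilinear Steiner trees. The proofs of three auxiliary lemmas are collected in Appendix \ref{app_proofs}.

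\section{Preliminaries}\label{sec_prelim}
We write $\log$ for the logarithm to base two, $\ln$ for the natural logarithm and $[M]=\{1,\dots,M\}$. The binary entropy function is $H(q)=-q\log q-(1-q)\log(1-q)$, and $H^{-1}$ is its inverse with values in $[0,1/2]$. The Shannon entropy of a random vector, in bits, is denoted by $\mathbf H$, and differential entropy, in nats, by $\mathbf h$. Both $Q_n$ and $\RR^d$ carry the $\ell_1$ metric. A ball of integer radius $r$ in $Q_n$ has $V(r)=\sum_{i\le r}\binom ni$ elements.

For $0\le\delta\le1/3$ we define:
\begin{align}
\psi(\delta)&:=\delta+(1-\delta)H\!\left(\frac{\delta}{1-\delta}\right)\nonumber\\
&\phantom{:}=\delta+(1-\delta)\log(1-\delta)-\delta\log\delta-(1-2\delta)\log(1-2\delta).\label{eq_psi}
\end{align}
Its derivative is $\log\frac{2(1-2\delta)^2}{\delta(1-\delta)}$, which is positive on $(0,1/3)$. Hence $\psi$ is an increasing bijection from $[0,1/3]$ onto $[0,1]$. Moreover, $\psi(\delta)\sim\delta\log(1/\delta)$ as $\delta\downarrow0$. For $1\le k\le2^n$ we set:
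\[m:=n-\log k,\qquad \ell(n,k):=\max\left\{1,\;n\psi^{-1}(m/n)\right\}.\]
The behaviour of $\psi$ near zero gives, as $n\to\infty$:
\begin{align}
\ell(n,k)&\to\max\{1,a\}&&\text{if } m/\log n\to a\in[0,\infty),\label{eq_ell1}\\
\ell(n,k)&\sim m/\log(n/m)\to\infty&&\text{if } m/\log n\to\infty\text{ and }m/n\to0.\label{eq_ell2}
\end{align}

Let $\Gamma$ be either the group $Q_n=\ZZ_2^n$ or the torus $\RR^d/\ZZ^d$, and let $\dd x$ denote the uniform probability measure on $\Gamma$. A Poisson process of intensity $\kappa$ on $\Gamma$ consists of a Poisson number, with mean $\kappa$, of independent uniform points. Points which happen to have the same location are regarded as different points. For a measurable function $w\ge0$ on $\Gamma^M$ and a non-empty set $S\subset[M]$, we write $x_S=(x_i)_{i\in S}$ and define the marginal:
\[w_S(x_S):=\int w(x)\prod_{i\notin S}\dd x_i.\]
We call $w$ invariant if $w(x_1+y,\dots,x_M+y)=w(x_1,\dots,x_M)$ for all $y\in\Gamma$.

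\section{Steiner trees in the \texorpdfstring{$\ell_1$}{l1} metric}\label{sec_trees}
We start with a definition which covers both the discrete and the continuous setting.

\begin{definition}
Let $W$ be a finite subset of $Q_n$ or of $\RR^d$, whose elements are called terminals. The Steiner length $L(W)$ is the least total length of a tree whose vertices lie in the same space and include $W$. Here, the length of an edge is the distance between its ends. The Steiner $k$-diameter of $Q_n$ is $f(n,k):=\max\{L(W):W\subset Q_n,\ |W|\le k\}$.
\end{definition}

In $Q_n$ this agrees with the definition in the introduction, as each edge may be replaced by a shortest path. Clearly $L$ is monotone under inclusion and $f(n,k)\le nk$. If $W$ is split into blocks $W_1,\dots,W_s$, where singletons are allowed, and $W'$ contains one point of each block, then:
\begin{equation}
L(W)\le L(W')+\sum_{i=1}^sL(W_i).\label{eq_blocks}
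\end{equation}

A \emph{shape} is a rooted binary tree $T$ whose leaves are labelled $1,\dots,k$. For $k\ge2$ there are $(2k-3)!!$ shapes. Suppose that every leaf $v$ is given a compact interval $I_v\subset\RR$, possibly a single point. We assign an interval $I_v$ and a number $g_v$ to each internal vertex $v$, working towards the root. If the intervals of the two children of $v$ meet, then $I_v$ is their intersection and $g_v=0$. Otherwise, $I_v$ is the closure of the gap between them and $g_v$ is its length. Put $c_T:=\sum_vg_v$. A \emph{placement} assigns a real number $u_v$ to every vertex, such that $u_v\in I_v$ at the leaves. Its length is the sum of $|u_v-u_{v'}|$ over the edges $vv'$. The next lemma is classical \cite{Farris}, \cite{Fitch}, \cite{Hartigan}, and its short proof is included in Appendix \ref{app_proofs}.

\begin{lemma}\label{lem_fitch}
The least length of a placement is $c_T$. It is attained by a placement which only uses endpoints of the intervals at the leaves.
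\end{lemma}

If the leaves carry the points $y_1,\dots,y_k\in\RR$ we write $c_T(y)$. For terminals $x_1,\dots,x_k$, let $x^j\in\RR^k$ be the vector of their $j$-th coordinates. Any tree through the terminals can be turned into a shape without increasing its length. To do so, one attaches each terminal by an edge of length zero, removes superfluous leaves, splits vertices of degree larger than three, suppresses vertices of degree two and inserts a root. For a fixed shape the coordinates can be optimized separately. Therefore, in both $Q_n$ and $\RR^d$:
\begin{equation}
L(\{x_1,\dots,x_k\})=\min_T\sum_jc_T(x^j).\label{eq_shapes}
\end{equation}

One shape plays a special role. In the \emph{caterpillar} $K_M$, leaf $i$ is joined to the subtree formed by the leaves $1,\dots,i-1$, for $i=2,\dots,M$. Take any compact interval $I_0$ and points $y_1,\dots,y_M$, and define recursively:
\begin{equation}
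I_i:=\begin{cases}\{y_i\}&\text{if }y_i\in I_{i-1},\\ \text{the closed interval between $y_i$ and the nearest point of $I_{i-1}$}&\text{otherwise.}\end{cases}\label{eq_update}
\end{equation}
The length of $I_i$ is $|I_i|=\dist(y_i,I_{i-1})$. We apply Lemma \ref{lem_fitch} to the caterpillar with leaves $I_0,y_1,\dots,y_M$ and then delete the first leaf. This gives:
\begin{equation}
c_{K_M}(y)\le\sum_{i=1}^M|I_i|.\label{eq_caterpillar}
\end{equation}

We close this section with two bounds which hold for every subset of $Q_n$. The idea of routing through a sparse set of hubs is used for tours in \cite{Goddyn}, and for radius one in the hypercube in \cite{CRS}. The proof is in Appendix \ref{app_proofs}.

\begin{lemma}\label{lem_hubs}
Let $r\ge1$ be an integer, which may depend on $n$, and let $k\le 2^n$.
\begin{enumerate}
\item[(a)] If $kV(r)>2^n$ and $0<\gamma\le1$, then $f(n,\lfloor\gamma k\rfloor)\le6\gamma k\,(r+1+\log(e/\gamma))$.
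\item[(b)] If $kV(r)/2^n\to\infty$, then for every set $W$ of $k$ vertices there is a set of $o(k)$ vertices, called hubs, such that all but $o(k)$ points of $W$ are within distance $r$ of a hub. These estimates are uniform in $W$, and $f(n,k)\le(1+o(1))rk$.
\end{enumerate}
\end{lemma}

\section{Random subsets of the hypercube}\label{sec_random}
Throughout this section $W$ is chosen uniformly among the subsets of $Q_n$ with $k$ elements. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $k=k(n)\le2^n$ be any sequence with $k\to\infty$. Then, as $n\to\infty$:
\[\frac{L(W)}{k\,\ell(n,k)}\to1\quad\text{in probability.}\]
\end{theorem}

\subsection{A lower bound via counting shapes}
We first bound the generating function of $c_T$. The fact that it does not depend on $T$ is due to Steel \cite{Steel}.

\begin{lemma}\label{lem_gf}
Let $z>0$, and let $\lambda>1$ satisfy $\lambda^2=\lambda+2z$. Then every shape $T$ with $k$ leaves satisfies $\sum_{y\in\{0,1\}^k}z^{c_T(y)}\le2\lambda^k$.
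\end{lemma}

\begin{proof}
The interval at the root is $\{0\}$, $\{1\}$ or $[0,1]$. Let $A$ and $B$ be the sums of $z^{c_T(y)}$ over those $y$ for which it is $\{0\}$ and $[0,1]$ respectively. By symmetry, the full sum is $2A+B$. If the indices $1$ and $2$ refer to the two subtrees below the root, then:
\[A=A_1A_2+A_1B_2+B_1A_2,\qquad B=B_1B_2+2zA_1A_2.\]
Consequently $B+\lambda A=(B_1+\lambda A_1)(B_2+\lambda A_2)$. A single leaf has $A=1$ and $B=0$, so $B+\lambda A=\lambda^k$. The claim follows since $\lambda>1$.
\end{proof}

\begin{lemma}\label{lem_tail}
For $2\le k\le2^n$ and $0<\delta\le1/3$:
\[\PP\left(L(W)\le\delta nk\right)\le2^{\,n+k(3+n\psi(\delta)-m)}.\]
\end{lemma}

\begin{proof}
Take $\lambda=(1-\delta)/(1-2\delta)$ and $z=\delta(1-\delta)/(2(1-2\delta)^2)$. Then $0<z\le1$ and $\lambda^2=\lambda+2z$. By (\ref{eq_psi}) we have $\log\lambda-\delta\log z=\psi(\delta)$. Let $X_1,\dots,X_k$ be independent uniform vertices. We use (\ref{eq_shapes}), a union bound over at most $(2k)^k$ shapes, Markov's inequality and Lemma \ref{lem_gf} to obtain:
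\[\PP\left(L(\{X_1,\dots,X_k\})\le\delta nk\right)\le(2k)^kz^{-\delta nk}\left(2^{1-k}\lambda^k\right)^n=2^{\,n+k(1+n\psi(\delta)-m)}.\]
The $X_i$ are distinct with probability $\prod_{i<k}(1-i2^{-n})\ge k!/k^k\ge4^{-k}$. Conditionally on this event they form a copy of $W$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_main}]
If $\ell(n,k)=1$ we use that $L(W)\ge k-1$. So assume that $\delta_*:=\psi^{-1}(m/n)>1/n$. Then $m\ge n\psi(1/n)\to\infty$. Fix $\varepsilon\in(0,1)$. The ratio $\psi((1-\varepsilon)\delta)/\psi(\delta)$ is continuous and smaller than one on $(0,1/3]$, and it tends to $1-\varepsilon$ as $\delta\downarrow0$. It is therefore bounded by $1-c$, for some $c=c(\varepsilon)>0$. Lemma \ref{lem_tail} with $\delta=(1-\varepsilon)\delta_*$ yields:
\[\PP\left(L(W)\le(1-\varepsilon)k\,\ell(n,k)\right)\le2^{\,n+3k-cmk}.\]
We have $mk/n\to\infty$, because $k\to\infty$ and either $m\ge n/2$ or $k\ge2^{n/2}$. As also $m\to\infty$, the bound tends to zero.
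\end{proof}

\subsection{Packing a Poisson process with blocks}
For the upper bound we split almost all terminals into blocks of a fixed size $M$, each of which has a short Steiner tree. The following lemma gives a sufficient condition for such a packing. One may think of $w$ as the density of a random block. Condition (\ref{eq_marginals}) says that no part of the block is more concentrated than the terminals allow.

\begin{lemma}\label{lem_packing}
For every $M\ge2$ and $\varepsilon>0$ there is an $\eta>0$, independent of $\Gamma$, with the following property. Let $\Pi$ be a Poisson process of intensity $\kappa\ge1/\eta$ on $\Gamma$. Let $w\ge0$ be an invariant function on $\Gamma^M$ such that $1-\eta\le\int w\le1$ and
\begin{equation}
\sup w_S\le\eta\,\kappa^{|S|-1}\quad\text{for all }S\subset[M]\text{ with }|S|\ge2.\label{eq_marginals}
\end{equation}
Then, with probability at least $1-\varepsilon$, all but at most $\varepsilon\kappa$ points of $\Pi$ can be partitioned into $M$-tuples on which $w$ is positive.
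\end{lemma}

The proof is given in Appendix \ref{app_proofs}. It combines two known results. The first is the multivariate Mecke equation, which we use to compute moments.

\begin{theorem}[Theorem 4.4 in \cite{LastPenrose}]\label{thm_mecke}
Let $\Pi$ be a Poisson process of intensity $\kappa$ on $\Gamma$, and let $g\ge0$ be measurable. With the sum running over $s$-tuples of distinct points of $\Pi$:
\[\EE\sum_{(y_1,\dots,y_s)}g(y_1,\dots,y_s,\Pi)=\kappa^s\int_{\Gamma^s}\EE\,g(y_1,\dots,y_s,\Pi+\delta_{y_1}+\dots+\delta_{y_s})\,\dd y.\]
\end{theorem}

The second is a weighted form of the matching theorem of Frankl, R\"odl \cite{FranklRodl} and Pippenger.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm_kahn}
For every $M$ and $\varepsilon>0$ there is a $\tau>0$ such that the following holds. Suppose that the edges $e$ of a finite $M$-uniform hypergraph have weights $t(e)\ge0$, with $\sum_{e\ni v}t(e)\le1$ for every vertex $v$ and $\sum_{e\ni u,v}t(e)\le\tau$ for all distinct vertices $u,v$. Then there are at least $(1-\varepsilon)\sum_et(e)$ pairwise disjoint edges.
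\end{theorem}

In the hypercube, Lemma \ref{lem_packing} has the following consequence.

\begin{corollary}\label{cor_packing}
Fix $M\ge2$, and let $k\to\infty$ with $k=o(2^n)$. Let $w=w_n\ge0$ be invariant functions on $Q_n^M$ with $\int w\le1$, $\int w\to1$ and $\sup w_S=o(k^{|S|-1})$ whenever $|S|\ge2$. Suppose that $L(\{x_1,\dots,x_M\})\le B_n$ whenever $w(x)>0$. Then for every $\varepsilon>0$, with probability tending to one:
\[L(W)\le(1+\varepsilon)\frac{k}{M}B_n+f\left(n,\lfloor2k/M\rfloor\right).\]
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1/2$. Let $\Pi$ have intensity $(1+\varepsilon/2)k$. The expected number of pairs of points with the same location is $O(k^2/2^n)=o(k)$. Hence, with probability tending to one, $\Pi$ has at most $(1+\varepsilon)k$ points and occupies at least $k$ vertices. Given its size, the set of occupied vertices is uniformly distributed, so we can choose $W$ as a subset of it. By Lemma \ref{lem_packing}, with probability tending to one all but at most $k/(2M)$ points of $\Pi$ are partitioned into blocks of size $M$ and Steiner length at most $B_n$. There are at most $(1+\varepsilon)k/M$ such blocks. We treat the other points as singletons and apply (\ref{eq_blocks}).
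\end{proof}

\subsection{An upper bound via a stationary chain}
It remains to choose $w$. For exponentially large $k$ we use the following chain. Fix $0<\delta\le1/3$. Let $I_0$ be equal to $[0,1]$ with probability $\delta$, and to each of $\{0\}$ and $\{1\}$ with probability $(1-\delta)/2$. Given the past, the bit $Y_i$ is drawn as follows. If $I_{i-1}=[0,1]$, it is uniform. If $I_{i-1}$ is a single point, then $Y_i$ differs from this point with probability $\delta/(1-\delta)$. After this, $I_i$ is defined by (\ref{eq_update}).

\begin{lemma}\label{lem_chain}
The law of $Y=(Y_1,\dots,Y_M)$ does not change if all bits are flipped. Moreover, $\EE\,c_{K_M}(Y)\le\delta M$, and for every non-empty $S\subset[M]$:
\[\mathbf H(Y_S)\ge1+(|S|-1)\psi(\delta).\]
\end{lemma}

\begin{proof}
The symmetry is clear from the construction. The event $I_i=[0,1]$ occurs exactly when $I_{i-1}$ is a single point and $Y_i$ differs from it. By induction this has probability $\delta$, so all $I_i$ have the same law. Thus $\EE|I_i|=\delta$, and (\ref{eq_caterpillar}) gives the bound on the mean. It also follows that:
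\[\mathbf H(Y_i\mid I_0,Y_1,\dots,Y_{i-1})=\delta+(1-\delta)H\!\left(\frac\delta{1-\delta}\right)=\psi(\delta).\]
Now expand $\mathbf H(Y_S)$ by the chain rule, in increasing order of the indices. The first term equals one by symmetry. Every other term is at least $\psi(\delta)$, since further conditioning cannot increase entropy.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_main}]
By passing to subsequences, we may assume that one of the following four cases occurs.

\emph{Case 1: $(\log k)/n\to R\in(0,1)$.} Here $\ell(n,k)\sim n\delta_*$ with $\delta_*=\psi^{-1}(1-R)\in(0,1/3)$. Fix $M\ge2$ and $\delta\in(\delta_*,1/3)$, and define $\zeta>0$ by $\psi(\delta)=1-R+2\zeta$. Let $P$ be the law on $Q_n^M$ under which the vectors $x^1,\dots,x^n$ are independent copies of $Y$, and let $P_S$ be the law of $x_S$. Let $\mathcal A$ be the set of all $x\in Q_n^M$ such that:
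\[\sum_{j=1}^nc_{K_M}(x^j)\le n(\delta M+1),\qquad P_S(x_S)\le2^{-n(\mathbf H(Y_S)-\zeta)}\quad\text{for all non-empty }S\subset[M].\]
By Lemma \ref{lem_chain} and the law of large numbers, $P(\mathcal A)\to1$. Put $w(x):=2^{nM}P(x)\one_{\mathcal A}(x)$. This function is invariant, by the symmetry in Lemma \ref{lem_chain}, and $\int w=P(\mathcal A)$. We have $w_S(x_S)\le2^{n|S|}P_S(x_S)$, and $w_S(x_S)=0$ unless $x_S$ satisfies the constraint indexed by $S$. For $|S|\ge2$, Lemma \ref{lem_chain} therefore gives:
\[\sup w_S\le2^{\,n(|S|-1)(1-\psi(\delta))+n\zeta}\le2^{\,nR(|S|-1)-n\zeta}=o\left(k^{|S|-1}\right).\]
By (\ref{eq_shapes}), Corollary \ref{cor_packing} applies with $B_n=n(\delta M+1)$. With probability tending to one:
\[\frac{L(W)}{nk}\le(1+\varepsilon)\left(\delta+\frac1M\right)+\frac2M.\]
The right-hand side can be made arbitrarily close to $\delta_*$.

\emph{Case 2: $(\log k)/n\to0$.} Here $\ell(n,k)\sim n/3$. As $k^2=o(2^n)$, we may replace $W$ by $k$ independent uniform vertices. For $\delta=1/3$ the bits $Y_i$ in Lemma \ref{lem_chain} are independent and uniform. Hence, the $n$ variables $c_{K_k}(x^j)$ are independent, lie in $[0,k]$ and have mean at most $k/3$. The bound follows from (\ref{eq_shapes}) and Chebyshev's inequality.

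\emph{Case 3: $m/n\to0$ and $m/\log n\to\infty$.} Let $r=\lceil(1+\varepsilon)\ell(n,k)\rceil$. By (\ref{eq_ell2}) we have $\log V(r)\ge r\log(n/r)=(1+\varepsilon+o(1))m$, so $kV(r)/2^n\to\infty$. Lemma \ref{lem_hubs}(b) shows that:
\begin{equation}
f(n,k)\le(1+o(1))\,k\,\ell(n,k).\label{eq_case3}
\end{equation}

\emph{Case 4: $m/\log n\to a\in[0,\infty)$.} Recall (\ref{eq_ell1}). If $a<1$, then Lemma \ref{lem_hubs}(b) with $r=1$ suffices. So let $a\ge1$, put $j=\lfloor a\rfloor\ge1$, and fix $M\ge2$ and $\theta\in(a-j,1)$. Consider a path with vertices $u_0,\dots,u_{\lfloor\theta M\rfloor}$. For each $i\in[M]$, attach a new path of $j$ edges to $u_{\lfloor\theta i\rfloor}$, and call its free end leaf $i$. The resulting tree has at most $(j+\theta)M$ edges. We embed it in $Q_n$ at random. The vertex $u_0$ is placed uniformly. Independently, the edges receive distinct coordinates, chosen uniformly at random, and crossing an edge flips its coordinate. Let $w$ be the density of the positions $(x_1,\dots,x_M)$ of the leaves. It is invariant and $\int w=1$.

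Let $|S|\ge2$. The number $D_S$ of edges in the smallest subtree which contains the leaves in $S$ satisfies:
\[D_S=j|S|+\lfloor\theta\max S\rfloor-\lfloor\theta\min S\rfloor\ge j|S|+\theta(|S|-1)-1\ge(j+\theta)(|S|-1).\]
The coordinates of these edges are exactly those in which the points $x_i$, $i\in S$, do not all agree. They form a uniform subset of $[n]$ of size $D_S$, which is independent of the uniform vertex $x_{\min S}$. Hence, each value of $x_S$ has probability at most $2^{-n}\binom n{D_S}^{-1}$. Since $j+\theta>a$, we find:
\[\frac{\sup w_S}{k^{|S|-1}}\le2^{m(|S|-1)}\binom n{D_S}^{-1}=n^{a(|S|-1)-D_S+o(1)}\to0.\]
We apply Corollary \ref{cor_packing} with $B_n=(j+\theta)M$, and Lemma \ref{lem_hubs}(a) with $r=j+1$ and $\gamma=2/M$. With probability tending to one:
\[\frac{L(W)}k\le(1+\varepsilon)(j+\theta)+\frac{12}M\left(j+2+\log\frac{eM}2\right).\]
The right-hand side can be made arbitrarily close to $a$, which completes the proof.
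\end{proof}

\section{The Steiner diameter}\label{sec_diameter}
We now turn to the largest possible Steiner length. For $q\in[0,1]$ define:
\[\varphi(q):=\frac{q(1-q)}{1-q(1-q)}.\]
This function increases on $[0,1/2]$ and has maximum $\varphi(1/2)=1/3$. It is concave, since $\varphi''(q)=-6u/(1-u)^3$ with $u=q(1-q)$.

\begin{theorem}\label{thm_diameter}
Let $k=k(n)\le2^n$ with $k\to\infty$.
\begin{enumerate}
\item[(a)] Let $j\ge1$ be a fixed integer. If $kn^j/2^n\to\infty$ and $k\le2^n/(2n)^{j-1}$, then $f(n,k)\sim jk$.
\item[(b)] If $m/\log n\to\infty$ and $m/n\to0$, then $f(n,k)\sim km/\log(n/m)$.
\item[(c)] If $(\log k)/n\to R\in[0,1)$, then:
\[\psi^{-1}(1-R)-o(1)\le\frac{f(n,k)}{nk}\le\varphi\left(H^{-1}(1-R)\right)+o(1).\]
\end{enumerate}
\end{theorem}

The case $j=1$ of (a) is the result of \cite{CRS}. The case $R=0$ of (c), in which both bounds equal $1/3$, is the result of \cite{JMP}.

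\begin{proof}
(a) The upper bound is Lemma \ref{lem_hubs}(b) with $r=j$. For the lower bound we use that, for large $n$, there is a subset of $Q_n$ with at least $2^n/(2n)^{j-1}$ elements whose pairwise distances are at least $2j-1$. For $j\ge2$ one may take a shortened BCH code, which has at most $(j-1)(\lfloor\log n\rfloor+1)$ parity checks, see chapter 9 in \cite{MacWilliamsSloane}. Let $W$ consist of $k$ of these elements. The balls of radius $j-1$ around them are disjoint. A connected subgraph containing $W$ has vertices at each of the distances $0,\dots,j-1$ from every point of $W$. It therefore has at least $jk$ vertices, and at least $jk-1$ edges.

(b) Combine Theorem \ref{thm_main} with (\ref{eq_case3}) and (\ref{eq_ell2}).

(c) The lower bound follows from Theorem \ref{thm_main}. For the upper bound we first show that independent bits $Y_1,\dots,Y_M$, each with mean $p$, satisfy:
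\begin{equation}
\EE\,c_{K_M}(Y)\le M\varphi(p).\label{eq_iid}
\end{equation}
This is trivial for $p\in\{0,1\}$. Otherwise, let $I_0$ be independent of the bits and equal to $\{0\}$, $\{1\}$ and $[0,1]$ with probabilities $\varphi(p)(1-p)/p$, $\varphi(p)p/(1-p)$ and $\varphi(p)$. These numbers sum to one, and this law is preserved by (\ref{eq_update}). Hence $\EE|I_i|=\varphi(p)$, and (\ref{eq_iid}) follows from (\ref{eq_caterpillar}).

Let $W$ be any set of $k$ vertices. Suppose that $R>0$, and fix $q\in(H^{-1}(1-R),1/2)$. Since $V(\lfloor qn\rfloor)=2^{n(H(q)+o(1))}$, Lemma \ref{lem_hubs}(b) splits all but $o(k)$ terminals into $o(k)$ groups, each within distance $qn$ of its hub. Consider one group, and let $p_i$ be the fraction of its members which differ from the hub in coordinate $i$. Then $\sum_ip_i\le qn$. By concavity and monotonicity, $\sum_i\varphi(p_i)\le n\varphi(q)$. If $R=0$ we take $q=1/2$ and use $W$ as the only group, with an arbitrary hub. The last inequality then holds because $\varphi\le1/3$.

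Fix integers $G\ge M\ge2$. The groups with fewer than $G$ members contain $o(k)$ terminals in total. We order each of the other groups at random and cut it into blocks of size $M$, leaving out fewer than $M$ of its members. A block can be coupled with $M$ independent uniform draws from its group, such that the two differ with probability at most $M^2/G$. By (\ref{eq_shapes}) and (\ref{eq_iid}), its expected Steiner length is at most $nM\varphi(q)+nM^3/G$. Now (\ref{eq_blocks}) yields:
\[\frac{L(W)}{nk}\le\varphi(q)+\frac{M^2}G+\frac1M+o(1).\]
We let $G\to\infty$, then $M\to\infty$, and finally $q\downarrow H^{-1}(1-R)$ if $R>0$.
\end{proof}

\begin{example}
For $k=\lfloor2^n/n^{3/2}\rfloor$, a random set has Steiner length $(3/2+o(1))k$, whereas $f(n,k)=(2+o(1))k$. For $k=\lfloor2^{n/2}\rfloor$, a random set has Steiner length asymptotic to $\psi^{-1}(1/2)nk\approx0.087nk$, and the upper bound for $f(n,k)$ is approximately $0.109nk$.
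\end{example}

\begin{remark}
Unlike Theorem \ref{thm_main}, Theorem \ref{thm_diameter} does not cover all sequences $k$. For $0<R<1$ we have not determined the asymptotics of $f(n,k)$. In the windows $k=\Theta(2^n/n^j)$, the proof of (a) only shows that $j-o(1)\le f(n,k)/k\le j+1+o(1)$.
\end{remark}

\section{Rectilinear Steiner trees}\label{sec_rect}
Let $X_1,X_2,\dots$ be independent uniform points in $[0,1]^d$, with $d\ge2$. Steele \cite{Steele} proved that there is a constant $\beta_d$ such that $L(\{X_1,\dots,X_k\})/k^{1-1/d}\to\beta_d$ almost surely as $k\to\infty$. In this section we put $\lambda:=1+\sqrt3$, so that $\lambda^2=2\lambda+2$ and $1/\lambda=(\sqrt3-1)/2$.

\begin{theorem}\label{thm_rect}
For every $d\ge2$ we have $\beta_d\ge(\sqrt3-1)d/(2e)$. Moreover:
\[\lim_{d\to\infty}\frac{\beta_d}d=\frac{\sqrt3-1}{2e}.\]
\end{theorem}

For comparison, the $\ell_1$ ball of unit volume has radius $(d!)^{1/d}/2\sim d/(2e)$. So the length per terminal is smaller than the typical distance to the nearest neighbour by a factor $\sqrt3-1$. We need continuous versions of Lemma \ref{lem_gf} and Lemma \ref{lem_chain}.

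\begin{lemma}\label{lem_gf_cont}
For every shape $T$ with $k$ leaves and every $\theta>0$:
\[\int_{[0,1]^k}e^{-\theta c_T(y)}\,\dd y\le(\lambda/\theta)^{k-1}.\]
\end{lemma}

\begin{proof}
Both $c_T(y)$ and the length of the root interval $I(y)$ are unchanged if a constant is added to all $y_i$. Fix $y_1=0$, and let $A$ and $B$ be the integrals of $e^{-c_T(y)}$ and of $|I(y)|e^{-c_T(y)}$ over $(y_2,\dots,y_k)\in\RR^{k-1}$. We parametrize by the two subtrees below the root, each up to translation, and by their relative shift $t\in\RR$. Suppose that their root intervals have lengths $l_1$ and $l_2$. These intervals meet for a set of shifts of measure $l_1+l_2$, and the length of their intersection has integral $l_1l_2$ with respect to $t$. Every gap length $g>0$ occurs for exactly two shifts. Writing $g(t)$ for the gap length, we obtain:
\[\int e^{-g(t)}\,\dd t=2+l_1+l_2,\qquad\int|I|e^{-g(t)}\,\dd t=2+l_1l_2.\]
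It follows that $A=2A_1A_2+A_1B_2+B_1A_2$ and $B=2A_1A_2+B_1B_2$. As in Lemma \ref{lem_gf}, the quantity $B+\lambda A$ is multiplicative, and it equals $\lambda$ for a single leaf. Hence $A\le\lambda^{k-1}$. Since $c_T$ is homogeneous of degree one, the integral in the statement is at most $\theta^{-(k-1)}A$.
\end{proof}

\begin{lemma}\label{lem_chain_cont}
For every $M\ge2$ there is a random vector $Y\in\RR^M$ with $\EE\,c_{K_M}(Y)\le M$ and the following property. For each $S\subset[M]$ with $|S|\ge2$, the vector of differences $\Delta_SY:=(Y_i-Y_{\min S})_{i\in S\setminus\{\min S\}}$ has a density with finite entropy, and:
\[\mathbf h(\Delta_SY)\ge(|S|-1)\ln(e\lambda).\]
\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure on $[0,\infty)$ with an atom of mass $1/(\lambda+2)$ at zero and density $(\lambda+l)e^{-l}/(\lambda+2)$ on $(0,\infty)$. Its mean is one. Let $I_0=[0,l_0]$, where $l_0$ has law $\pi$. Given the past, let $Y_i$ have density:
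\[p(y\mid I_{i-1})=\frac{e^{-g}(\lambda+g)}{\lambda(\lambda+|I_{i-1}|)},\qquad g=\dist(y,I_{i-1}).\]
Then define $I_i$ by (\ref{eq_update}). The numerator has integral $\lambda|I_{i-1}|+2(\lambda+1)=\lambda(|I_{i-1}|+\lambda)$, so this is a probability density.

Given $|I_{i-1}|=l$, the length $|I_i|$ is zero with probability $l/(\lambda+l)$. On $(0,\infty)$ it has density $2e^{-g}(\lambda+g)/(\lambda(\lambda+l))$. The measure $\pi$ is stationary for this kernel, because:
\[\int\frac{l}{\lambda+l}\,\pi(\dd l)=\frac1{\lambda+2},\qquad\int\frac{2}{\lambda(\lambda+l)}\,\pi(\dd l)=\frac{2(1+\lambda)}{\lambda^2(\lambda+2)}=\frac1{\lambda+2}.\]
Thus $\EE|I_i|=1$, and (\ref{eq_caterpillar}) gives the bound on the mean. Since $|I_i|=\dist(Y_i,I_{i-1})$, stationarity also gives:
\[\mathbf h(Y_i\mid I_0,Y_1,\dots,Y_{i-1})=\EE\left(|I_i|+\ln\lambda+\ln(\lambda+|I_{i-1}|)-\ln(\lambda+|I_i|)\right)=\ln(e\lambda).\]
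The conditional densities are bounded by one and $Y$ has finite second moments, so all entropies involved are finite. The last claim follows from the chain rule, as in Lemma \ref{lem_chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rect}]
For the lower bound, take $t=dk^{1-1/d}/(e\lambda)$ and $\theta=e\lambda k^{1/d}$. There are at most $2^kk!$ shapes. By (\ref{eq_shapes}), Markov's inequality and Lemma \ref{lem_gf_cont}:
\[\PP\left(L(\{X_1,\dots,X_k\})\le t\right)\le2^kk!\,e^{\theta t}(\lambda/\theta)^{(k-1)d}=e^d\,\frac{2^kk!}{k^{k-1}}.\]
This tends to zero as $k\to\infty$, so $\beta_d\ge d/(e\lambda)$.

For the upper bound we first note a crude estimate. By the pigeonhole principle, among any $i\ge2$ points of $[0,1]^d$ there are two at distance at most $2di^{-1/d}$. We repeatedly join such a pair and remove one of its points. This shows that:
\begin{equation}
L(W')\le4d\,|W'|^{1-1/d}\quad\text{for every finite }W'\subset[0,1]^d.\label{eq_crude}
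\end{equation}

Fix $M\ge4$, $\zeta>0$ and $\varepsilon\in(0,1/4)$, and take $\eta$ from Lemma \ref{lem_packing}. Let $Z=(Z_1,\dots,Z_M)\in(\RR^d)^M$ be such that $Z^1,\dots,Z^d$ are independent copies of the vector $Y$ from Lemma \ref{lem_chain_cont}. Let $P_S$ be the density of $\Delta_SZ$. Let $\mathcal A$ be the event that $\sum_jc_{K_M}(Z^j)\le d(M+1)$ and:
\[P_S(\Delta_SZ)\le\exp\left(-d(|S|-1)\ln(e\lambda)+d\zeta\right)\quad\text{for all }S\subset[M]\text{ with }|S|\ge2.\]
This event only depends on the differences $Z_i-Z_1$. By Lemma \ref{lem_chain_cont} and the law of large numbers, $\PP(\mathcal A)\ge1-\eta$ for all large $d$. Fix such a $d$ for which also $e^{-\zeta d}\le\eta$, and let $k\to\infty$.

Put $s:=e^{2\zeta}k^{-1/d}/(e\lambda)$, and let $U$ be uniform on $\Gamma=\RR^d/\ZZ^d$ and independent of $Z$. Let $w$ be the density on $\Gamma^M$ of the tuple $(U+s(Z_i-Z_1))_{i\le M}$, restricted to the event $\mathcal A$. Then $w$ is invariant and $\int w=\PP(\mathcal A)$. On $\mathcal A$, the points $sZ_i$ have Steiner length, and hence diameter, at most $sd(M+1)$. For large $k$ this is less than $1/2$, so their differences are determined by their images in $\Gamma$. Consequently, for $|S|\ge2$:
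\[\sup w_S\le(e\lambda s)^{-d(|S|-1)}e^{d\zeta}\le e^{-d\zeta}k^{|S|-1}\le\eta\,k^{|S|-1}.\]

Let $\Pi$ be a Poisson process of intensity $k$ on $\Gamma$, which we identify with $[0,1)^d$. With probability at least $1-\varepsilon$, Lemma \ref{lem_packing} partitions all but $\varepsilon k$ of its points into blocks on which $w$ is positive. If a block has a point at distance more than $sd(M+1)$ from the boundary of the cube, then it does not wrap around the torus, and its Steiner length in $\RR^d$ is at most $sd(M+1)$. The other blocks contain $o(k)$ points in probability, and we break them into singletons. Put $\gamma:=(1+\varepsilon)/M+2\varepsilon<1$. By (\ref{eq_blocks}) and (\ref{eq_crude}), with probability at least $1-\varepsilon-o(1)$:
\[L(\Pi)\le\frac{(1+\varepsilon)k}M\,sd(M+1)+4d(\gamma k)^{1-1/d}.\]
Since $L(\Pi)/k^{1-1/d}\to\beta_d$ in probability, we conclude that for all large $d$:
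\[\frac{\beta_d}d\le(1+\varepsilon)\left(1+\frac1M\right)\frac{e^{2\zeta}}{e\lambda}+4\sqrt\gamma.\]
The theorem follows by letting $M\to\infty$ and $\varepsilon,\zeta\downarrow0$.
\end{proof}

\appendix
\section{Proofs}\label{app_proofs}

\begin{proof}[Proof of Lemma \ref{lem_fitch}]
Let $c_v$ be the sum of the numbers $g_{v'}$ over the internal vertices of the subtree rooted at $v$. For $y\in\RR$, let $F_v(y)$ be the minimum, over all placements of this subtree, of the length plus $|u_v-y|$. We claim that $F_v(y)=c_v+\dist(y,I_v)$, and that the minimum is attained with $u_v$ equal to the point of $I_v$ nearest to $y$. This is clear for a leaf. If $v$ has children $v_1$ and $v_2$, then by induction:
\[F_v(y)=c_{v_1}+c_{v_2}+\min_{u\in\RR}\left(|u-y|+\dist(u,I_{v_1})+\dist(u,I_{v_2})\right).\]
The function $\dist(u,I_{v_1})+\dist(u,I_{v_2})$ equals $g_v$ on $I_v$, and it is at least $g_v+\dist(u,I_v)$ everywhere. The claim follows from the triangle inequality. Minimizing over $y$ at the root shows that the least length is $c_T$. To attain it, we place the root at an endpoint of its interval, and every other vertex at the point of its interval nearest to its parent. All values used are endpoints of intervals $I_v$, and these are endpoints of intervals at the leaves.
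\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_hubs}]
(a) For $2\le i\le k$, let $\rho_i\le n$ be the least integer with $iV(\rho_i)>2^n$. Among any $i$ vertices there are two at distance at most $2\rho_i$, since the balls of radius $\rho_i$ around them cannot be disjoint. Joining such a pair and removing one of its points gives $f(n,i)\le f(n,i-1)+2\rho_i$.

If $s+1\le n/3$, then $\binom n{l+1}\ge2\binom nl$ for all $l\le s$, and hence $V(s+1)\ge2V(s)$. Let $t=\lceil\log(k/i)\rceil$. If $r+t\le n/3$, then $iV(r+t)\ge kV(r)>2^n$, so $\rho_i\le r+t$. Otherwise $\rho_i\le n<3(r+t)$. In both cases $\rho_i\le3(r+1+\log(k/i))$. Using $j!\ge(j/e)^j$, we find for $1\le j\le k$:
\[f(n,j)\le6\sum_{i=1}^j\left(r+1+\log\frac ki\right)\le6j\left(r+1+\log\frac{ek}j\right).\]
The right-hand side is increasing in $j\in(0,k]$, which proves (a).

(b) Put $\sigma=kV(r)/2^n$, so that $\sigma\to\infty$ and $\sigma\le V(r)$. Declare each vertex a hub with probability $\sqrt\sigma/V(r)$, independently. The expected number of hubs is $k/\sqrt\sigma$. The expected number of terminals with no hub within distance $r$ is at most $ke^{-\sqrt\sigma}$. Hence, for some choice of hubs the sum of these two numbers is at most $\gamma k$, with $\gamma=\sigma^{-1/2}+e^{-\sqrt\sigma}\to0$. We join every other terminal to a hub, and connect the hubs and the remaining terminals by means of (a). This gives $L(W)\le rk+6\gamma k(r+1+\log(e/\gamma))=(1+o(1))rk$.
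\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_packing}]
We write $C$ for constants which only depend on $M$, and assume that $\eta$ is small. Let $\mu=\int w$. By invariance, each marginal $w_{\{i\}}$ is constant and equal to $\mu$. Give each ordered $M$-tuple $x$ of distinct points of $\Pi$ the weight $w(x)/(M\kappa^{M-1})$. For a set $e$ of $M$ points, let $t(e)$ be the total weight of its orderings. Define:
\[D(v):=\sum_{e\ni v}t(e),\qquad D(u,v):=\sum_{e\ni u,v}t(e).\]

We first consider $D(v)$. In view of Theorem \ref{thm_mecke}, we fix $v\in\Gamma$ and add it to $\Pi$. Then $D(v)$ is the average of $D_1,\dots,D_M$, where $D_i$ is $\kappa^{-(M-1)}$ times the sum of $w$ over the tuples with $v$ in position $i$. Theorem \ref{thm_mecke} gives $\EE D_i=\mu$. To compute $\EE D_i^2$, we classify pairs of tuples by the positions at which they share points other than $v$. The pairs with no such point contribute $\mu^2$. A pattern with $s\ge1$ shared points contributes:
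\[\kappa^{-s}\int_{\Gamma^s}w_S(v,y)\,w_{S'}(v,y)\,\dd y,\]
where $|S|=|S'|=s+1$, both sets contain $i$, and the arguments are ordered according to the pattern. By (\ref{eq_marginals}) this is at most $\eta\mu\le\eta$. There are at most $C$ patterns, so $\operatorname{Var}D_i\le C\eta$. As $|\mu-1|\le\eta$, we obtain:
\begin{equation}
\EE\sum_{v\in\Pi}(D(v)-1)^2\le C\eta\kappa.\label{eq_degree}
\end{equation}

Similarly, $MD(u,v)$ is the sum over $i\ne i'$ of $D_{ii'}(u,v)$, which is $\kappa^{-(M-1)}$ times the sum of $w$ over the tuples with $u$ in position $i$ and $v$ in position $i'$. Expand $\EE\sum_{u\ne v}D_{ii'}(u,v)^2$ by Theorem \ref{thm_mecke}. A pattern with $s\ge0$ shared points besides $u$ and $v$ involves $2M-2-s$ distinct points in total. It therefore contributes $\kappa^{-s}\int w_Sw_{S'}$, where $|S|=|S'|=s+2$. By (\ref{eq_marginals}) this is at most $\eta\kappa$. Hence:
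\begin{equation}
\EE\sum_{u\ne v}D(u,v)^2\le C\eta\kappa.\label{eq_codegree}
\end{equation}

Put $\tau=\eta^{1/8}$. By Markov's and Chebyshev's inequalities and $\kappa\ge1/\eta$, with probability at least $1-C\tau^4$ the sums in (\ref{eq_degree}) and (\ref{eq_codegree}) are at most $\tau^4\kappa$, and the number of points of $\Pi$ differs from $\kappa$ by at most $\tau\kappa$. Assume that this is the case. The Cauchy--Schwarz inequality gives:
\[\sum_et(e)=\frac1M\sum_vD(v)\ge(1-3\tau)\frac\kappa M.\]
Delete all sets $e$ which contain a point with $D(v)>1+\tau$. Such a point satisfies $D(v)\le2\tau^{-2}(D(v)-1)^2$, so the weight lost is at most $2\tau^2\kappa$. Next, delete all sets which contain a pair with $D(u,v)>\tau$. This costs at most $\tau^3\kappa$. Finally, keep only the sets of positive weight and divide their weights by $1+\tau$. Each point now has weight at most one, each pair has weight at most $\tau$, and the total weight is at least $(1-C\tau)\kappa/M$. For $\eta$ small enough, Theorem \ref{thm_kahn} provides disjoint sets of positive weight which cover at least $(1-\varepsilon/2)(1-C\tau)\kappa$ points. After decreasing $\eta$ if necessary, at most $\varepsilon\kappa$ points remain and $C\tau^4\le\varepsilon$.
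\end{proof}

\end{document}
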